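\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\allowdisplaybreaks

\title{\textsc{\Large\textbf{Global well-posedness of a reduced compressible MHD system
in a strong magnetic field, for large data and arbitrary bounded densities}}}
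\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study a planar, viscous, compressible and non-resistive fluid in a vertical magnetic field, with or without a strong Coriolis force.
Fanelli, Kwon and Wr\'oblewska-Kami\'nska proved that weak solutions of this model become incompressible as the field grows, provided the density is almost constant.
We show that a strong field makes the system globally well-posed, and that the density need not be close to a constant for this.
Large ill-prepared data generate a unique global solution for any bounded initial density, which may be discontinuous and may vanish on a set of positive measure.
Smooth data without vacuum give smooth solutions.
The result also covers low Mach number flows with transported entropy variations of order one.

The proof does not use a limit system. It rests on an estimate for the acceleration which is uniform in time and in the strength of the field.
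Uniqueness is proved for general pressure laws, without a Lipschitz bound on the velocity.
}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35A02, 35B25, 76N10, 76W05 (secondary).}

\paragraph*{Keywords:}{\small reduced compressible MHD system; two-fluid system; global regularity; large ill-prepared data; discontinuous density; vacuum; uniqueness.}

\section{Introduction} \label{s:intro}

There are two classical ways of forcing a viscous compressible flow to be almost incompressible: one can make the Mach number small, or the bulk viscosity large.
In two space dimensions, both give more than a singular limit. They give global regular solutions for large initial velocities.
For small Mach numbers we refer to \cite{HL, Hoff98, Dan, Fujii}, where the density is close to a constant.
For large bulk viscosity we refer to Danchin and Mucha \cite{DM17, DM23}, whose second paper allows any bounded density.

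A third mechanism was proposed by Fanelli, Kwon and Wr\'oblewska-Kami\'nska \cite{FKW}.
They penalise the magnetic pressure in a reduced MHD system by a factor $\veps^{-2}$, and keep the Mach number and the viscosities fixed.
They identify the limit $\veps\to0$ of finite energy weak solutions whose initial density is within $O(\veps)$ of a constant, and they ask whether this restriction is needed.

This paper shows that, in the plane, the mechanism of \cite{FKW} has the same regularising effect as a large bulk viscosity. For $\veps$ small, it yields global well-posedness for large data, whatever the bounded density.

\subsection{The system of equations} \label{ss:system}

For $\veps>0$ and $\kappa\in\{0,1\}$, we consider
\begin{equation} \label{eq:sys}
\left\{\begin{array}{l}
\partial_t\rho+\div(\rho u)=0\\[1ex]
\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)+\dfrac1{\veps^2}\nabla\Pi(b)+\dfrac\kappa\veps\,\rho u^\perp=\mu\Delta u+(\nu-\mu)\nabla\div u\\[2ex]
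\partial_tb+\div(bu)=0\,.
\end{array}\right.
\end{equation}
Here $\rho\geq0$ is the density, $u\in\R^2$ is the velocity, $u^\perp=(-u_2,u_1)$, and $b>0$ is the magnetic field.
The viscosities $\mu>0$ and $\nu>0$ are arbitrary constants. The pressure laws satisfy
\begin{equation} \label{hyp:P}
\begin{aligned}
&\Pi\in C^\infty(]0,+\infty[)\,,\qquad \Pi'>0\,,\qquad P\in C([0,+\infty[)\cap C^\infty(]0,+\infty[)\,,\\
&\rho P'(\rho)\ \mbox{ and }\ \rho^2P''(\rho)\ \mbox{ are bounded near }\rho=0\,.
\end{aligned}
\end{equation}
All power laws are allowed, and $P$ need not be monotone.

\paragraph{The domain.}
We work on the torus $\T^2=\R^2/\mathbb{Z}^2$. Two is the dimension in which the model was derived.
Solutions of \eqref{eq:sys} can be viewed as solutions of the three-dimensional equations of \cite{FKW} which do not depend on $x_3$ and have no vertical velocity.
We make no claim about genuinely three-dimensional flows.

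\paragraph{Origin of the model.}
For $\Pi(b)=b^2/2$, \eqref{eq:sys} is the non-resistive MHD system for a planar flow and a vertical field, studied by Li and Sun \cite{LS}.
Other powers give two-fluid models \cite{VWY}.
For $P=0$, $\Pi(b)=b^\gamma$ and $b=\rho\Theta$, it is the Navier--Stokes system at Mach number $\veps$ with a transported potential temperature $\Theta$, see \cite{Lions2, FKNZ}.
In that case, an arbitrary density means entropy variations of order one.

\paragraph{The scaling.}
As in \cite{FKW}, we take $b_{|t=0}=1+\veps\beta_0$. In the MHD case the physical field is $b/\veps$, so its initial value is $\veps^{-1}+\beta_0$.
Taking $\veps$ small therefore amounts to adding a large constant to a given field.

\subsection{Overview of the results and strategy of the proof} \label{ss:over}

Our main result is Theorem \ref{th:main}. For the MHD system, it implies the following statement:
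\emph{given any smooth positive density, smooth velocity and smooth vertical field, the solution is global and smooth once a large enough constant is added to the field.}
The theorem also allows vacuum and discontinuous densities, and it gives bounds which are uniform in $\veps$ and decay exponentially in time.

The usual proof of global existence at low Mach number compares the solution with that of the limit equations. This route is not available here.
On the torus, with a variable density and ill-prepared data, the acoustic frequencies depend on the solution. They may cross, and the waves act on the mean flow \cite{BDGL, MS03}.
Under fast rotation, the known limit system for variable densities is underdetermined \cite{FG}.

We estimate instead the quantity
\[
\int\rho|\dot u|^2+\frac1{\veps^2}\int(\div u)^2+\Big(\int|\nabla u|^2\Big)^2\,,\qquad \dot u=\partial_tu+u\cdot\nabla u\,,
\]
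with one more term when $\kappa=1$. It involves no derivative of the density.
We show that it can grow at most by a fixed factor over the whole evolution (Proposition \ref{p:second}).
The difficulty comes from two cubic terms of size $\veps^{-2}$, namely $\veps^{-2}\div u\,\det\nabla u$ and $\veps^{-2}|\div u|^3$.
Since $\veps^{-2}\div u$ is essentially the material derivative of the total pressure, both can be integrated by parts along trajectories.
The first becomes a Jacobian, to which Wente's inequality applies. The second is then controlled by the $L^6$ norm of the effective viscous flux.
The resulting Gr\"onwall coefficient is integrable in time, uniformly in $\veps$.
Finally, the pressure relaxes towards the opposite of the effective flux at rate $\veps^{-2}$, and this keeps $b$ uniformly close to $1$.

For a merely bounded density, we only know that the velocity is log-Lipschitz.
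We prove uniqueness (Theorem \ref{th:unique}) by comparing the densities in Lagrangian variables and the effective velocities in Eulerian variables.

\medbreak
We now compare with earlier work.
For the reduced MHD system, global weak solutions were built in \cite{LS}, and global smooth solutions near a constant state in \cite{DWZ}.
For non-isentropic flows with large entropy variations, M\'etivier and Schochet \cite{MS01} and Alazard \cite{Al} obtained a finite lifespan independent of the Mach number, for smooth data without vacuum.
Recent work on low Mach number limits for transported temperatures and two-fluid models is set in critical Besov spaces \cite{LNW, LL}, or concerns well-prepared data \cite{Leb}.
We do not know of an earlier global result for \eqref{eq:sys} with fixed viscosities, large velocities and large density variations.
The closest theorem is that of \cite{DM23}. It needs a large bulk viscosity, and it gives uniqueness only for a linear pressure law.
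For non-linear laws, the uniqueness results of \cite{Hoff06, DFP} require a Lipschitz velocity.

Several of our tools are borrowed.
The effective flux and the estimates for $\dot u$ are due to Hoff \cite{Hoff95, Hoff98}; see \cite{Des, DM23} for their use with vacuum.
The Jacobian structure of the pressure terms, and the effective velocity (see e.g.\ \cite{DFP}), are standard in this theory.
The Lagrangian comparison is inspired by Loeper \cite{Loe} and by Crippa and De Lellis \cite{CDL}.

\section{Problem formulation and main results} \label{s:result}

We write $\|\cdot\|_r$ for the norm of $L^r(\T^2)$, and $\|\cdot\|=\|\cdot\|_2$. An integral with no indicated domain is taken over $\T^2$.
We set $\dot f=\partial_tf+u\cdot\nabla f$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and
\[
d=\div u\,,\qquad \omega=\curl u=\partial_1u_2-\partial_2u_1\,,\qquad \pp=P(\rho)+\veps^{-2}\Pi(b)\,.
\]

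\subsection{Initial data} \label{ss:data}

\begin{defin} \label{d:data}
Let $\Lambda\geq1$. A triplet $(\rho_0,u_0,\beta_0)\in L^\infty\times H^1\times W^{1,4}$ is \emph{$\Lambda$-admissible} if
\[
0\leq\rho_0\leq\Lambda\,,\qquad \int\rho_0\geq\frac1\Lambda\,,\qquad
\|u_0\|_{H^1}+\|\beta_0\|_\infty+\Big\|\frac{\nabla\beta_0}{\sqrt{\rho_0}}\Big\|_4\leq\Lambda\,,\qquad \int\rho_0u_0=0\,,
\]
with the convention $0/0=0$. The corresponding initial value of $b$ is $b_0=1+\veps\beta_0$.
\end{defin}

No condition is imposed on $\div u_0$.
The quotient $\nabla\beta_0/\sqrt{\rho_0}$ is automatically in $L^4$ if $\rho_0$ is bounded below. It is also in $L^4$, for any $\rho_0$, if the initial field is uniform.

The condition on the total momentum is only a normalisation. The mean velocity $m=\int\rho u/\int\rho$ solves $m'+\kappa\veps^{-1}m^\perp=0$.
Hence \eqref{eq:sys} is invariant under the translation $x\mapsto x+\int_0^tm$ combined with $u\mapsto u-m$.

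\subsection{Regular solutions} \label{ss:sol}

\begin{defin} \label{d:sol}
A \emph{regular solution} on $[0,T]$ is a solution of \eqref{eq:sys} in the sense of distributions, with initial values $(\rho_0,\rho_0u_0,b_0)$ for $(\rho,\rho u,b)$, such that $\rho\geq0$, $b>0$ and
\[
\rho,\ b,\ b^{-1}\in L^\infty_{t,x}\,,\qquad u\in L^\infty_tH^1\,,\qquad \sqrt\rho\,\dot u\in L^2_tL^2\,,\qquad \sqrt t\,\dot u\in L^2_tH^1\,.
\]
It is \emph{global} if this holds for all $T>0$.
\end{defin}

Given a constant $\pi$, define the effective flux $G=\nu d-\pp+\pi$. For a regular solution, the momentum equation reads
\begin{equation} \label{eq:mom}
\rho A=\nabla G+\mu\nabla^\perp\omega\,,\qquad\qquad A:=\dot u+\frac\kappa\veps u^\perp\,.
\end{equation}
By the Calder\'on--Zygmund theorem, for $1<r<+\infty$,
\begin{equation} \label{est:ell}
\|\nabla G\|_r+\|\nabla\omega\|_r\leq C_r\|\rho A\|_r\,,\qquad\qquad \|\nabla u\|_r\leq C_r\big(\|d\|_r+\|\omega\|_r\big)\,.
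\end{equation}
We also set $a(v)=\nu\|\div v\|^2+\mu\|\curl v\|^2$, which is equivalent to $\|\nabla v\|^2$.

Besides Sobolev, Gagliardo--Nirenberg and Moser inequalities, we use the following known results.
\begin{itemize}
\item[(F1)] \emph{Local theory} \cite{VH, Kaw}. Let $s\geq3$ be an integer and let $\rho_0,b_0,u_0\in H^s$ with $\rho_0,b_0>0$.
Then \eqref{eq:sys} has a unique solution in $C([0,T];H^s)$ with $\rho,b>0$ and $u\in L^2_tH^{s+1}$.
For a fixed system, $T$ depends only on the $H^s$ norm of the data and on positive lower bounds for $\rho_0$ and $b_0$.
\item[(F2)] \emph{Wente's inequality} \cite{Wen, CLMS}. The form $Q(u,v)=\div u\,\div v-\partial_ju_k\,\partial_kv_j$ is the sum of the Jacobians of $(u_1,v_2)$ and of $(v_1,u_2)$. It satisfies
\[
\Big|\int f\,Q(u,v)\Big|\leq C\|\nabla f\|\,\|\nabla u\|\,\|\nabla v\|\,.
\]
\item[(F3)] \emph{Commutator estimate} \cite{CM}; see also \cite{Lions2, Des}. For $\mc T=\partial_j\partial_k\Delta^{-1}$ one has
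$\|[f,\mc T]\varphi\|_{W^{1,4/3}}\leq C\|f\|_{W^{1,4}}\|\varphi\|$. By duality,
\[
\|[f,\mc T]\varphi\|\leq C\|f\|_{W^{1,4}}\|\varphi\|_{W^{-1,4}}\,.
\]
Here and below, $\Delta^{-1}$ annihilates constants.
\item[(F4)] \emph{Renormalisation} \cite{DL}. Let $u\in L^2_tH^1$ and let $f$ be a bounded, vector-valued solution of $\partial_tf+\div(fu)=0$. Then, for $H$ of class $C^1$,
\[
\partial_tH(f)+\div(H(f)u)+\big(f\cdot H'(f)-H(f)\big)d=0\,,\qquad H(f)_{|t=0}=H(f_0)\,.
\]
If moreover $d\in L^1_tL^\infty$ and $X$ is the flow of $u$, then $f(t)$ is the push-forward of $f_0$ by $X(t)$, and $f(t,X)=f_0\exp\big(-\int_0^td(s,X)\,{\rm d}s\big)$ almost everywhere.
\item[(F5)] \emph{Logarithmic estimates} \cite{BKM, MB}. With $\psi(r)=r\log(e+1/r)$, which is increasing,
\begin{align*}
|u(x)-u(y)|&\leq C\big(\|d\|_\infty+\|\omega\|_\infty\big)\,\psi(|x-y|)\,,\\
\|\nabla u\|_\infty&\leq C\big(1+\|d\|_\infty+\|\omega\|_\infty\big)\log\big(e+\|\nabla^2u\|_4\big)\,.
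\end{align*}
\end{itemize}

\subsection{Main results} \label{ss:result}

Set $\sigma(t)=\min\{t,\veps^2\}$.

\begin{thm} \label{th:main}
Assume \eqref{hyp:P} and let $\Lambda\geq1$. There are positive constants $\veps_0$, $c$ and $C$, depending only on $\Lambda,\mu,\nu,P$ and $\Pi$, with the following property.

For $0<\veps\leq\veps_0$ and $\kappa\in\{0,1\}$, every $\Lambda$-admissible datum generates a unique global regular solution of \eqref{eq:sys}.
For all $\theta\in\,]0,1[$ and almost all $t>0$, it satisfies
\begin{gather}
\|\rho(t)\|_\infty\leq4\Lambda\,,\qquad\qquad \|b(t)-1\|_\infty\leq C_\theta\,\veps^{1-\theta}\,, \label{main:1}\\
\|\sqrt\rho\,u(t)\|^2+\|\div u(t)\|^2+\veps\|\nabla u(t)\|^2+\veps^2\Big\|\pp(t)-\int\pp(t)\Big\|^2\leq Ce^{-ct}\,, \label{main:2}\\
\sigma(t)\|\sqrt\rho\,\dot u(t)\|^2+\int_0^{+\infty}\Big(\|\nabla u\|^2+\veps^2\|\sqrt\rho\,\dot u\|^2+\sigma\|\nabla\dot u\|^2\Big)\leq C\,, \label{main:3}
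\end{gather}
where $C_\theta$ depends also on $\theta$. If the datum is $C^\infty$ and $\rho_0>0$, then the solution is $C^\infty$ on $\R_+\times\T^2$.
\end{thm}

The uniqueness part holds under weaker assumptions.

\begin{thm} \label{th:unique}
Let $\veps>0$ be arbitrary, and assume \eqref{hyp:P} without the condition $\Pi'>0$.
Two regular solutions on $[0,T]$ with the same initial data, such that $\int\rho_0>0$, coincide.
\end{thm}

\begin{rem} \label{r:baro}
Theorem \ref{th:unique} applies to the barotropic Navier--Stokes equations with a non-linear pressure law and vacuum.
Take $\Pi=0$, and let $b$ be the auxiliary solution of the continuity equation with $b_0=1$.
Then $b$ and $b^{-1}$ are bounded, because $d\in L^1_tL^\infty$ by \eqref{est:ell4} below, whose proof does not involve $b$ in this case.
\end{rem}

For well-prepared data, the same estimates give the incompressible limit for all times, with density variations of any size.

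\begin{cor} \label{c:limit}
Let $\kappa=0$ and $\beta_0=0$. Let $\rho_0>0$ and $u_0$ be smooth, with $\div u_0=0$ and $\int\rho_0u_0=0$.
Then the solutions given by Theorem \ref{th:main} satisfy $\sup_t\|\div u_\veps\|=O(\veps)$.
As $\veps\to0$, one has $u_\veps\to U$ in $L^\infty(\R_+;L^2)$ and $\rho_\veps\to\varrho$ in $L^2_{\rm loc}(\R_+;L^2)$, where $(\varrho,U)$ is the smooth solution of
\begin{equation} \label{eq:INS}
\partial_t\varrho+U\cdot\nabla\varrho=0\,,\qquad \varrho(\partial_tU+U\cdot\nabla U)+\nabla\varpi=\mu\Delta U\,,\qquad \div U=0
\end{equation}
with datum $(\rho_0,u_0)$.
\end{cor}

For ill-prepared data with a variable density, or for $\kappa=1$, we do not identify the limit $\veps\to0$. Theorem \ref{th:main} does not depend on the existence of such a limit.

\section{Uniform bounds} \label{s:uniform}

In this section $(\rho,u,b)$ is a smooth solution on $[0,T]$, issued from a $\Lambda$-admissible datum with $\rho_0>0$, and $\veps$ is small.
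The constants $c$ and $C$, and those implied by the symbol $\simeq$, depend only on $\Lambda,\mu,\nu,P$ and $\Pi$. They do not depend on $\veps$, $T$ or $\inf\rho_0$.

\subsection{Estimates coming from the energy balance} \label{ss:energy}

The ratio $Z=\rho/b$ satisfies $\dot Z=0$, so $0<Z\leq2\Lambda$. We write $\pp=\pp(b,Z)$ and $K=K(b,Z)$, where
\begin{equation} \label{def:K}
\pp(s,z)=\veps^{-2}\Pi(s)+P(sz)\,,\qquad\qquad K(s,z)=s\,\partial_s\pp(s,z)\,.
\end{equation}
By \eqref{hyp:P}, for $s\in[1/2,2]$ and $z\in[0,2\Lambda]$ we have $K\simeq\veps^{-2}$ and $|\partial_sK|\leq C\veps^{-2}$.

We first choose the constant $\pi$. The initial pressure equals $\veps^{-2}\Pi(1)+O(\veps^{-1})$.
For $\pi$ between its minimum and its maximum, the equation $\pp(s,z)=\pi$ has a unique solution $s=b_\pi(z)$ in $[1/2,2]$, and $b_\pi(z)=1+O(\veps)$.
The integral $\int b_0/b_\pi(Z_0)$ is continuous in $\pi$. It is at least $1$ when $\pi$ is the minimum, and at most $1$ when $\pi$ is the maximum.
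We fix $\pi$ so that it equals $1$, and we set
\[
b_*=b_\pi(Z)\,,\qquad p=\pp-\pi\,,\qquad G=\nu d-p\,.
\]
Then $\|p(0)\|_\infty\leq C/\veps$. Since $b/b_*$ solves the continuity equation, $\int(b-b_*)/b_*=0$ at all times.

For the rest of the section we make the bootstrap assumption
\begin{equation} \label{boot}
\frac12\leq b\leq2\,,\qquad \veps^2\|p\|_\infty\leq\delta\,,\qquad \veps\|\nabla u\|\leq\delta^2\qquad\mbox{on }[0,T]\,.
\end{equation}
The number $\delta\in\,]0,1]$ will be fixed in Proposition \ref{p:second}. Until then, the constants do not depend on it.
Under \eqref{boot} we have $\rho\leq4\Lambda$, the function $p$ has the sign of $b-b_*$, and
\begin{equation} \label{eq:p}
|p|\simeq\veps^{-2}|b-b_*|\,,\qquad \dot p=-Kd\,,\qquad K\simeq\veps^{-2}\,,\qquad |\dot K|\leq C\veps^{-2}|d|\,.
\end{equation}

The total momentum stays zero, so $\int\rho u=\int\rho\dot u=0$.
If $\int\rho v=0$, the mean $\bar v$ of $v$ satisfies $|\bar v|\int\rho=|\int\rho(v-\bar v)|\leq C\|\nabla v\|$. Hence
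\begin{equation} \label{est:poinc}
\|u\|_{H^1}\leq C\|\nabla u\|\,,\qquad\qquad \|\dot u\|_{H^1}\leq C\|\nabla\dot u\|\,.
\end{equation}

Let $\mathsf e=b\int_{b_*}^b(\pp(s,Z)-\pi)s^{-2}\,{\rm d}s$. Then $\mathsf e\simeq\veps^2p^2$ and $\partial_t\mathsf e+\div(\mathsf eu)=-pd$.
Multiplying \eqref{eq:mom} by $u$, we obtain
\begin{equation} \label{eq:energy}
E'+a(u)=0\,,\qquad\qquad E:=\int\Big(\frac12\rho|u|^2+\mathsf e\Big)\,,\qquad E(0)\leq C\,.
\end{equation}
Our main quantities are
\[
g=\|\nabla u\|^2+\veps^2\|\sqrt\rho\,\dot u\|^2\,,\qquad
Y_1=\|\sqrt\rho\,\dot u\|^2+\veps^{-2}\|d\|^2+\kappa\veps^{-2}E\,,\qquad Y=Y_1+\|\nabla u\|^4\,.
\]

\begin{lemma} \label{l:basic}
Under \eqref{boot}, one has
\begin{equation} \label{est:basic}
\veps\big(\|p\|+\|G\|\big)\leq C\,,\qquad \|G\|_{H^1}^2+\|\nabla\omega\|^2\leq CY_1\,,\qquad E+\veps^2Y\leq Cg\,.
\end{equation}
Moreover, for $h\geq\delta$ and $0\leq i\leq j\leq k\leq6$, one has the pointwise inequalities
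\begin{align}
|d|^j&\leq C\Big((h\veps^{-2})^{j-i}|d|^i+(h\veps^{-2})^{j-k}|G|^k\Big)\,, \label{est:point-d}\\
\veps^4p^6&\leq C\Big(\veps^4G^6+\delta^3\veps^{-2}|d|^3\Big)\,. \label{est:point-p}
\end{align}
\end{lemma}

\begin{proof}
The first bound in \eqref{est:basic} follows from \eqref{eq:energy} and \eqref{boot}. Let $\bar p=\int p$. By the choice of $\pi$,
\[
\|p\|^2\leq\frac C{\veps^2}\int p\,\frac{b-b_*}{b_*}=\frac C{\veps^2}\int(p-\bar p)\,\frac{b-b_*}{b_*}\leq C\|p-\bar p\|\,\|p\|\,.
\]
Since $p=\nu d-G$, we have $\|p-\bar p\|\leq C(\|d\|+\|\nabla G\|)$. With \eqref{est:ell}, this gives
\[
\|p\|+\|G\|_{H^1}+\|\nabla\omega\|\leq C\Big(\|d\|+\|\sqrt\rho\,\dot u\|+\frac\kappa\veps\|\sqrt\rho\,u\|\Big)\,.
\]
The right-hand side is bounded by $CY_1^{1/2}$, and also by $Cg^{1/2}/\veps$ because of \eqref{est:poinc}.
Thus $E\leq C(\|\nabla u\|^2+\veps^2\|p\|^2)\leq Cg$. As $\veps\|\nabla u\|\leq1$, we also get $\veps^2Y\leq Cg$.

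For \eqref{est:point-d}, note that $|p|\leq h\veps^{-2}$. Where $|G|\leq h\veps^{-2}$ we have $\nu|d|\leq2h\veps^{-2}$, and elsewhere we have $\nu|d|\leq2|G|$.
For \eqref{est:point-p}, either $|p|\leq2|G|$, or $|p|\leq2\nu|d|$. In the second case we use $\veps^4p^6\leq\delta^3\veps^{-2}|p|^3$.
\end{proof}

\subsection{Estimates coming from the momentum equation} \label{ss:first}

We shall use the identities
\begin{equation} \label{eq:id}
\begin{gathered}
\div\dot u=\dot d+d^2-Q(u,u)\,,\qquad \curl\dot u=\dot\omega+\omega d\,,\qquad \ddt\int f=\int(\dot f+fd)\,,\\
(\partial_t+u\cdot\nabla)Q(u,u)+d\,Q(u,u)=2Q(u,\dot u)\,.
\end{gathered}
\end{equation}
For the last one, observe that $Q(u,u)=2\det Du$ and that $(\partial_t+u\cdot\nabla)Du=D\dot u-(Du)^2$.

\begin{prop} \label{p:first}
Let $\Phi=\frac12a(u)-\int pd$. Under \eqref{boot},
\begin{equation} \label{est:first}
\Phi'+\frac12\|\sqrt\rho\,\dot u\|^2\leq C\veps^{-2}\|\nabla u\|^2\,,
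\end{equation}
and, for $t\in[0,T]$,
\begin{equation} \label{est:decay}
E(t)+\int_t^Tg\leq Ce^{-ct}\,.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:p} and \eqref{eq:id}, $\int p(\dot d+d^2)=\ddt\int pd+\int Kd^2$. Multiplying \eqref{eq:mom} by $\dot u$, we therefore get
\[
\Phi'+\|\sqrt\rho\,\dot u\|^2=\int Kd^2+\int G\,Q(u,u)-\frac12\int d\,(\nu d^2+\mu\omega^2)-\frac\kappa\veps\int\rho u^\perp\cdot\dot u\,.
\]
We use (F2), the inequality $\|\omega\|_4^2\leq C\|\omega\|\,\|\nabla\omega\|$, Lemma \ref{l:basic} and $\|\nabla u\|\leq1/\veps$. They give
\[
\Big|\int G\,Q(u,u)\Big|+\int|d|\,\omega^2+\frac1\veps\int\rho|u||\dot u|\leq C\veps^{-2}g^{1/2}\|\nabla u\|\,.
\]
Next, $\veps^2\|G\|_4^4\leq C\veps^2\|G\|^2\|G\|_{H^1}^2\leq C\veps^{-2}g$. So \eqref{est:point-d} with $(i,j,k)=(2,3,4)$ yields, for $h\geq1$,
\[
\|d\|_3^3\leq C\veps^{-2}\big(h\|\nabla u\|^2+h^{-1}g\big)\,.
\]
By Young's inequality, the whole right-hand side of the identity obeys this same bound. A large choice of $h$ proves \eqref{est:first}.

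For a large constant $M$, the functional $\mc F=ME+\veps^2\Phi$ is equivalent to $E+\veps^2\|\nabla u\|^2$.
By \eqref{eq:energy} and \eqref{est:first}, it satisfies $\mc F'+cg\leq0$.
Since $\mc F(0)\leq C$ and $\mc F\leq Cg$, estimate \eqref{est:decay} follows.
\end{proof}

\subsection{The key estimate for the acceleration} \label{ss:second}

\begin{prop} \label{p:second}
There is $\delta>0$, depending only on $\Lambda,\mu,\nu,P$ and $\Pi$, such that \eqref{boot} implies
\begin{equation} \label{est:second}
Y(t)+\int_s^t\|\nabla\dot u\|^2\leq C\,Y(s)\qquad\qquad\mbox{for all }\ 0\leq s\leq t\leq T\,.
\end{equation}
\end{prop}

\begin{proof}
Set $\mc D=\|\nabla\dot u\|^2$ and $\mc N=\veps^{-2}\|d\|_3^3$.

\emph{Step 1: preliminary bounds.}
The Gagliardo--Nirenberg inequality and \eqref{est:basic} give
\begin{equation} \label{est:G6}
\veps^2\|G\|_6^3\leq C\veps^2\|G\|\,\|G\|_{H^1}^2\leq C\veps Y_1\,,\qquad\mbox{hence}\qquad \veps^4\|G\|_6^6\leq CgY\,.
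\end{equation}
Likewise $\|\omega\|_4^4\leq C\|\nabla u\|^2Y_1\leq CgY$.
We apply \eqref{est:point-d} with $(i,j,k)=(3,4,6)$ and $h=1$, and then \eqref{est:ell} and \eqref{eq:id}. This yields
\begin{equation} \label{est:L4}
\|\nabla u\|_4^4\leq C(\mc N+gY)\,,\qquad\qquad \|\dot d\|^2+\|\dot\omega\|^2\leq C(\mc D+\mc N+gY)\,.
\end{equation}

\emph{Step 2: the main identity.}
For a scalar $f$ and a vector field $v$, integration by parts shows that
\[
\int v\cdot\big(\partial_t\nabla f+\partial_k(u_k\nabla f)\big)=-\int\dot f\,\div v-\int f\,Q(u,v)\,.
\]
We apply the operator $\partial_t+\partial_k(u_k\,\cdot\,)$ to \eqref{eq:mom} and multiply by $\dot u$.
The left-hand side becomes $\rho\dot A\cdot\dot u$, in which the Coriolis term vanishes because $\dot u^\perp\cdot\dot u=0$.
Using the formula above with $(f,v)=(G,\dot u)$ and $(f,v)=(\omega,-\dot u^\perp)$, we find
\[
\frac12\ddt\int\rho|\dot u|^2=-\int\dot G\,\div\dot u-\mu\int\dot\omega\,\curl\dot u-\int G\,Q(u,\dot u)+\mu\int\omega\,Q(u,\dot u^\perp)\,.
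\]
Here $\dot G=\nu\dot d+Kd$. The singular part is $-\int Kd\,\div\dot u$, which we split by means of \eqref{eq:id}. Since $Kd=-\dot p$,
\begin{align*}
-\int Kd\,(\dot d+d^2)&=-\frac12\ddt\int Kd^2+\frac12\int(\dot K-Kd)\,d^2\,,\\
\int Kd\,Q(u,u)&=-\ddt\int p\,Q(u,u)+2\int p\,Q(u,\dot u)\,.
\end{align*}
Define $\mc Y_0=\frac12\int(\rho|\dot u|^2+Kd^2)+\int p\,Q(u,u)$. Recalling that $p=\nu d-G$, we arrive at
\begin{align*}
\mc Y_0'+a(\dot u)={}&\nu\int\big(d^2-Q(u,u)\big)\div\dot u+\mu\int\omega d\,\curl\dot u+2\nu\int d\,Q(u,\dot u)\\
&-3\int G\,Q(u,\dot u)+\mu\int\omega\,Q(u,\dot u^\perp)+\frac12\int(\dot K-Kd)\,d^2\,.
\end{align*}
The first three integrals on the right are bounded by $C\|\nabla u\|_4^2\,\mc D^{1/2}$.
By (F2), the next two are bounded by $CY_1^{1/2}\|\nabla u\|\,\mc D^{1/2}$.
The last is bounded by $C\mc N$. With \eqref{est:L4}, we get
\begin{equation} \label{est:Y0}
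\mc Y_0'+c_1\mc D\leq C_1\mc N+CgY\,.
\end{equation}

\emph{Step 3: control of $\mc N$.}
By \eqref{eq:p} and \eqref{eq:id},
\[
\ddt\int p\,|d|\,d+\int(K-p)|d|^3=2\int p\,|d|\,\dot d\,.
\]
For $\delta$ small, the second integral is at least $c_2\mc N$.
We use Young's inequality with exponents $3$, $2$ and $6$, and then \eqref{est:point-p}, \eqref{est:G6} and \eqref{est:L4}. For any $\tau>0$,
\[
2\int|p||d||\dot d|\leq\tau\big(\mc N+\|\dot d\|^2\big)+C_\tau\veps^4\|p\|_6^6\leq C\tau(\mc D+\mc N)+C_\tau\delta^3\mc N+C_\tau gY\,.
\]
Thus, for every $\eta>0$ and for $\delta$ small in terms of $\eta$,
\begin{equation} \label{est:N}
\ddt\int p\,|d|\,d+c_2\mc N\leq\eta(\mc D+\mc N)+C_\eta gY\,.
\end{equation}

\emph{Step 4: control of $\|\nabla u\|^4$.}
From \eqref{eq:id} we have $|\ddt a(u)|\leq C\|\nabla u\|\big(\|\dot d\|+\|\dot\omega\|+\|\nabla u\|_4^2\big)$.
Since $\|\nabla u\|^6\leq gY$, it follows from \eqref{est:L4} that, for every $\eta>0$,
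\begin{equation} \label{est:a2}
\ddt\,a(u)^2\leq\eta(\mc D+\mc N)+C_\eta gY\,.
\end{equation}

\emph{Step 5: a coercive functional.}
We apply \eqref{est:point-d} with $(i,j,k)=(2,4,6)$ and $h=\delta$. With \eqref{est:G6} and the last condition in \eqref{boot}, it gives
\[
\|d\|\,\|d\|_4^2\leq C\big(\delta\veps^{-2}\|d\|^2+\delta^{-1}\veps\|d\|\,Y_1\big)\leq C\delta Y_1\,.
\]
Writing $p=\nu d-G$ and using (F2), we deduce that
\[
\Big|\int p\,Q(u,u)\Big|\leq C\|\nabla G\|\,\|\nabla u\|^2+C\|d\|\big(\|\omega\|_4^2+\|d\|_4^2\big)\leq CY_1^{1/2}\|\nabla u\|^2+C\delta Y_1\,.
\]
Also, $\big|\int p\,|d|\,d\big|\leq\delta Y_1$. Set $M_1=(C_1+1)/c_2$ and
\[
\mc Y=\mc Y_0+M_1\int p\,|d|\,d+M_2\,a(u)^2+\kappa\veps^{-2}E\,.
\]
By the last two bounds, we can fix $M_2$ so large that $\mc Y\simeq Y$ for all small $\delta$.
We then fix $\eta$ with $(M_1+M_2)\eta\leq\min\{1,c_1/2\}$, and finally we fix $\delta$.
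Combining \eqref{est:Y0}, \eqref{est:N}, \eqref{est:a2} and $E'\leq0$, we obtain
\[
\mc Y'+\frac{c_1}2\,\mc D\leq Cg\,\mc Y\,.
\]
By \eqref{est:decay}, $\int_0^Tg\leq C$. Gr\"onwall's lemma gives \eqref{est:second}.
\end{proof}

\subsection{The initial layer and the pointwise bound on the pressure} \label{ss:layer}

From now on, $\delta$ is the number given by Proposition \ref{p:second}.
Our assumptions do not control $Y(0)$, so the time interval $[0,\veps^2]$ needs a separate argument.

\begin{prop} \label{p:layer}
Assume \eqref{boot}. Then $\|\nabla u(t)\|\leq C$ for $t\leq\min\{T,\veps^2\}$. For all $t\in[0,T]$ and $\theta\in\,]0,1[$,
\begin{equation} \label{est:layer}
\sigma(t)Y(t)+\int_0^t\sigma\|\nabla\dot u\|^2\leq C\,,\qquad\qquad \|p(t)\|_\infty\leq C_\theta\,\veps^{-1-\theta}\,.
\end{equation}
\end{prop}

\begin{proof}
Integrating \eqref{est:second} over $s\in[0,\sigma(t)]$, we get
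\begin{equation} \label{est:weight}
\sigma(t)Y(t)+\int_0^t\sigma\mc D\leq C\int_0^{\sigma(t)}Y\,.
\end{equation}
For $t\leq\min\{T,\veps^2\}$, let $L(t)=\sup_{[0,t]}\|\nabla u\|^2+\int_0^t\|\sqrt\rho\,\dot u\|^2$.
Since $E\leq C$ and $\veps\|\nabla u\|\leq1$, we have $\int_0^tY\leq C(1+L(t))$. So the first two assertions follow once we prove that $L\leq C$.

\emph{Step 1: the bound on $L$.}
Write $p=p_1+q$, where $p_1=\veps^{-2}\Pi(b_0)-\pi$ does not depend on time.
Then $\|\nabla p_1/\sqrt{\rho_0}\|_4\leq C/\veps$ and $q(0)=P(\rho_0)$.
Moreover $\dot q=-Kd-u\cdot\nabla p_1$, so $\|\dot q\|\leq C\veps^{-2}\|\nabla u\|$ by \eqref{est:poinc}.
From $\ddt\int bq^2=2\int bq\dot q$ and $t\leq\veps^2$, we infer that
\[
\|q(t)\|^2\leq C+C\veps^{-2}\int_0^t\|\nabla u\|^2\,.
\]
We now integrate \eqref{est:first}. We use $|\int qd|\leq\frac14a(u)+C\|q\|^2$ and
\[
\ddt\int p_1d=-\int\nabla p_1\cdot(\dot u-u\cdot\nabla u)\leq C\veps^{-1}\big(\|\sqrt{\rho_0}\,\dot u\|+\|\nabla u\|^2\big)\,.
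\]
By the Cauchy--Schwarz inequality in time, the outcome is
\begin{equation} \label{est:L}
L(t)\leq C+C\veps^{-2}\int_0^tL+C\Big(\int_0^t\!\!\int\rho_0|\dot u|^2\Big)^{1/2}\,.
\end{equation}
To replace $\rho_0$ by $\rho$, we test the mass equation on $[0,s]$ with the fixed function $|\dot u(s)|^2$. By \eqref{est:poinc},
\[
\Big|\int(\rho(s)-\rho_0)|\dot u(s)|^2\Big|\leq Cs\,\sup_{[0,s]}\|u\|_4\,\|\dot u(s)\|_4\,\|\nabla\dot u(s)\|\leq CL(s)^{1/2}\,s\,\mc D(s)\,.
\]
By \eqref{est:weight}, $\int_0^ts\,\mc D(s)\,{\rm d}s\leq C(1+L(t))$. Hence the last term in \eqref{est:L} is at most $C(1+L(t))^{3/4}$.
Young's inequality and Gr\"onwall's lemma give $L\leq C$.

\emph{Step 2: the pressure.}
Along trajectories we have $\nu\dot p+Kp=-KG$. Therefore
\begin{equation} \label{est:duhamel}
\|p(t)\|_\infty\leq\frac C\veps+C\int_0^tk_\veps(t-s)\|G(s)\|_\infty\,{\rm d}s\,,\qquad k_\veps(t)=\veps^{-2}e^{-ct/\veps^2}\,.
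\end{equation}
Define $r>2$ by $1/r=(1-\theta)/2+\theta/6$. We use the embedding $W^{1,r}\hookrightarrow L^\infty$ and \eqref{est:ell}, and we interpolate $\rho\dot u$ and $\rho u$ between $L^2$ and $L^6$.
With \eqref{est:poinc}, \eqref{boot} and the first bound in \eqref{est:layer}, we obtain
\[
\|G\|_\infty\leq C_\theta\Big(Y^{1/2}+Y^{(1-\theta)/2}\mc D^{\theta/2}+\veps^{-1-\theta}\Big)
\leq C_\theta\Big(\sigma^{-1/2}+\sigma^{-1/2}(\sigma\mc D)^{\theta/2}+\veps^{-1-\theta}\Big)\,.
\]
For $0\leq\alpha<1$ one has $\int_0^tk_\veps(t-s)\sigma(s)^{-\alpha}\,{\rm d}s\leq C_\alpha\veps^{-2\alpha}$.
So the first and third terms contribute at most $C_\theta\veps^{-1-\theta}$ to \eqref{est:duhamel}. By H\"older's inequality, the second contributes at most
\[
C_\theta\Big(\veps^{-2}\int_0^t\sigma\mc D\Big)^{\theta/2}\Big(\int_0^tk_\veps(t-s)\,\sigma(s)^{-\frac1{2-\theta}}\,{\rm d}s\Big)^{\frac{2-\theta}2}\leq C_\theta\,\veps^{-1-\theta}\,.\qedhere
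\]
\end{proof}

\section{Proof of global existence} \label{s:exist}

\subsection{Smooth data} \label{ss:smooth}

Let the datum be smooth, with $\rho_0>0$. Fix an integer $s\geq6$, which is enough to justify the computations of Section \ref{s:uniform}.
Let $[0,T^*[$ be the maximal interval of existence of the $H^s$ solution given by (F1).

For $\veps$ small, the inequalities \eqref{boot} are strict at $t=0$. Suppose that they hold on $[0,T]$.
Then Proposition \ref{p:layer} with $\theta=1/2$, together with \eqref{eq:p} and $\|\nabla u\|^4\leq Y$, gives
\[
\|b-1\|_\infty+\veps^2\|p\|_\infty+\veps\|\nabla u\|\leq C\veps^{1/2}\qquad\mbox{on }[0,T]\,.
\]
If $\veps\leq\veps_0$, with $\veps_0$ depending only on $\Lambda,\mu,\nu,P$ and $\Pi$, this strictly improves \eqref{boot}. By continuity, \eqref{boot} holds on $[0,T^*[$.

Estimates \eqref{main:1} and \eqref{main:3} now follow from \eqref{eq:p}, \eqref{est:decay} and \eqref{est:layer}.
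For $t\geq1$, by \eqref{est:second}, \eqref{est:basic} and \eqref{est:decay},
\[
Y(t)\leq C\int_{t-1}^tY\leq C\veps^{-2}\int_{t-1}^tg\leq C\veps^{-2}e^{-ct}\,.
\]
Together with \eqref{est:decay} and Proposition \ref{p:layer}, this gives \eqref{main:2}.

It remains to show that $T^*=+\infty$. The argument is standard (see e.g.\ \cite{HLX}).
Suppose that $T^*$ is finite. We work on $[T^*/2,T^*[$ and let the constants depend on $\veps$, $T^*$, $s$ and the datum.
Since $\rho=bZ$, the couple $W=(\rho,b)$ stays in a compact subset of $]0,+\infty[^2$.
The function $h=1+\|A\|_4$ is in $L^2_t$ by \eqref{est:layer}. By \eqref{est:ell} and $\nu d=G+p$,
\[
\|d\|_\infty+\|\omega\|_\infty\leq Ch\,,\qquad\qquad \|\nabla^2u\|_4\leq C\big(h+\|\nabla W\|_4\big)\,.
\]
The continuity equations give $\ddt\|\nabla W\|_4\leq C\|\nabla u\|_\infty\|\nabla W\|_4+C\|\nabla^2u\|_4$.
By (F5), the function $f=e+\|\nabla W\|_4$ thus satisfies $f'\leq Ch\log(e+h)\,f\log f$.
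Hence $\|\nabla W\|_4$ is bounded, and $u\in L^2_tW^{2,4}$.

Let $\mc L=\mu\Delta+(\nu-\mu)\nabla\div$. We divide the momentum equation by $\rho$, apply $\partial^\alpha$ with $|\alpha|\leq s-1$, and multiply by $-\mc L\partial^\alpha u$. Moser's inequalities give
\begin{align*}
\|u\cdot\nabla u\|_{H^{s-1}}+\|\rho^{-1}\nabla\pp\|_{H^{s-1}}&\leq C\big(\|u\|_\infty\|u\|_{H^s}+\|W\|_{H^s}\big)\,,\\
\|[\partial^\alpha,\rho^{-1}]\mc Lu\|&\leq C\big(\|\nabla W\|_4\,\|u\|_{H^s}^{1/2}\|u\|_{H^{s+1}}^{1/2}+\|W\|_{H^s}\|\nabla^2u\|_4\big)\,,\\
\ddt\|W\|_{H^s}&\leq C\big(\|\nabla u\|_\infty\|W\|_{H^s}+\|u\|_{H^{s+1}}\big)\,.
\end{align*}
Set $S=1+\|W\|_{H^s}^2+\sum_{|\alpha|\leq s-1}a(\partial^\alpha u)$. It follows that
\[
S'+c\|u\|_{H^{s+1}}^2\leq C\big(1+\|u\|_{W^{2,4}}^2\big)S\,.
\]
So the $H^s$ norm stays bounded up to $T^*$, which contradicts (F1). As $s$ is arbitrary, the solution is global and $C^\infty$.

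\subsection{Bounded densities and vacuum} \label{ss:rough}

Let $(\rho_0,u_0,\beta_0)$ be $\Lambda$-admissible, and let $j_n$ be a sequence of non-negative mollifiers. Set
\[
\rho_0^n=j_n*\rho_0+\frac1n\,,\qquad \beta_0^n=j_n*\beta_0\,,\qquad u_0^n=j_n*u_0-c_n\,,
\]
where the constant $c_n\to0$ makes the total momentum vanish.
The map $(\xi,r)\mapsto|\xi|^4/r^2$ is convex, and it is non-increasing in $r$. By Jensen's inequality, these data are $2\Lambda$-admissible for $n$ large.
Fix $\veps$ below the threshold found above for $2\Lambda$. The corresponding smooth solutions satisfy the estimates of Section \ref{s:uniform} uniformly in $n$.

On each interval $[\tau,T]$ with $\tau>0$, the functions $G^n$ and $\omega^n$ are bounded in $L^\infty_tH^1$. Hence $\nabla u^n$ is bounded in $L^\infty_tL^4$.
The material derivatives $\dot u^n$ and $\dot G^n=\nu\dot d^n+K^nd^n$ are bounded in $L^2_tL^2$. Therefore $\partial_tu^n$ and $\partial_tG^n$ are bounded in $L^2_tL^{3/2}$.
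Moreover, $u^n$ and $G^n$ are bounded in $L^\infty(0,T;L^2)$.
By the Aubin--Lions lemma, along a subsequence, $u^n$ and $G^n$ converge strongly in $L^2(]0,T[\,\times\T^2)$ for all $T$.
We may also assume that $\pi^n$ converges, and that $\rho^n(t)\rightharpoonup\rho(t)$ and $b^n(t)\rightharpoonup b(t)$ for every $t$.
The limits solve the two continuity equations.

We prove the strong convergence of the densities as in \cite{Lions2, VWY}. Let $Z=\rho/b$.
By (F4), $\int bZ^2=\int\rho^2/b$ is constant in time, as is $\int b^n(Z^n)^2$. The initial values converge, so
\[
\int_0^T\!\!\int b^n(Z^n-Z)^2=\int_0^T\!\!\int\big(b^n(Z^n)^2-2\rho^nZ+b^nZ^2\big)\longrightarrow0\,.
\]
Thus $Z^n\to Z$ in $L^2$. Next, we apply (F4) to $b^n\log b^n$ and $b\log b$, and we use $\nu d^n=G^n+\pp(b^n,Z^n)-\pi^n$. We obtain
\begin{align*}
\int\big(b\log b-b^n\log b^n\big)(T)&=\int_0^T\!\!\int(b^n-b)\,d^n+o(1)\\
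&=\frac1\nu\int_0^T\!\!\int(b^n-b)\big(\pp(b^n,Z)-\pp(b,Z)\big)+o(1)\,.
\end{align*}
By convexity, the upper limit of the left-hand side is non-positive. The last integral is at least $c\int_0^T\|b^n-b\|^2$.
Hence $b^n\to b$ and $\rho^n\to\rho$ in $L^2$, and we can pass to the limit in the momentum equation.Finally, $\dot u^n\rightharpoonup\dot u$ in $L^2(\tau,T;H^1)$. By lower semicontinuity and \eqref{est:poinc}, the limit is a global regular solution which satisfies \eqref{main:1}--\eqref{main:3}.
Up to uniqueness, which is proved in Section \ref{s:unique}, this completes the proof of Theorem \ref{th:main}.

\subsection{The incompressible limit} \label{ss:limit}

We prove Corollary \ref{c:limit}. For the data considered there,
\[
Y(0)=\int\rho_0^{-1}\big|\mu\Delta u_0-\nabla P(\rho_0)\big|^2+\|\nabla u_0\|^4
\]
does not depend on $\veps$. By \eqref{est:second}, $\sup_tY+\int_0^{+\infty}\mc D=O(1)$. In particular, $\|\div u_\veps\|=O(\veps)$.
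Moreover, $u_\veps$ and $\omega_\veps$ are bounded in $L^\infty_tH^1$, and $\partial_tu_\veps$ is bounded in $L^2(0,T;L^{3/2})$.

Along a subsequence, $u_\veps\to U$ in $C([0,T];L^2)$ and $\rho_\veps\overset{*}{\rightharpoonup}\varrho$ in $L^\infty$, for all $T$.
Using divergence-free test functions, we see that $(\varrho,U)$ is a weak solution of \eqref{eq:INS}.
It satisfies $U\in L^\infty_tH^2$ and $\partial_tU\in L^2_tL^2$, hence also the energy identity.
By weak-strong uniqueness \cite[Chapter 2]{Lions1}, it is the global smooth solution of \cite{LaSo}. So the whole family converges.

Since $\int b_\veps Z_\veps^2$ is conserved and $b_\veps\to1$ uniformly, we have $\int\rho_\veps^2\to\int\rho_0^2=\int\varrho^2$. This gives the strong convergence of the densities.
Finally, $\rho_\veps\geq\frac12\inf\rho_0$, so \eqref{main:2} makes the convergence of $u_\veps$ uniform on $\R_+$.

\section{Proof of uniqueness} \label{s:unique}

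We prove Theorem \ref{th:unique}. Let $(\rho_i,u_i,b_i)$, $i=1,2$, be two regular solutions on $[0,T]$ with the same data.
We write $\wt f=f_1-f_2$. In this section the constants may depend on $\veps$, on $T$ and on the two solutions. We take $\pi=0$, so that $G=\nu d-\pp$.

\subsection{Preliminary bounds} \label{ss:un-prelim}

Set
\[
h=1+\sum_i\|\rho_iA_i\|\,,\qquad \ell=1+\sum_i\|\rho_iA_i\|_4\,,\qquad k=t\big(1+\|A_2\|_{H^1}^2\big)\,.
\]
By Definition \ref{d:sol}, $h\in L^2(0,T)$ and $k\in L^1(0,T)$.
Since $\|\rho A\|_4\leq C\|\rho A\|^{1/3}\|A\|_{H^1}^{2/3}$, we also have $t^{1/3}\ell\in L^2(0,T)$. Hence $\ell\log(e+1/t)\in L^1(0,T)$.
The pressures are bounded, so \eqref{est:ell} gives, for both solutions,
\begin{equation} \label{est:ell4}
\|G\|_{H^1}+\|\omega\|_{H^1}+\|u\|_{W^{1,4}}\leq Ch\,,\qquad \|G\|_{W^{1,4}}+\|d\|_\infty+\|\omega\|_\infty\leq C\ell\,.
\end{equation}

By (F5), each $u_i$ has a unique flow $X_i(t,\xi)$, which we lift to $\R^2$. Let $B_i(t,\xi)=b_i(t,X_i(t,\xi))$.
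By (F4), we have $Z_i(t,X_i)=Z_0$, and
\begin{equation} \label{eq:lag}
\int f\,b_i\,{\rm d}x=\int f(X_i)\,b_0\,{\rm d}\xi\,,\qquad\qquad \nu\,\partial_tB_i=-B_i\big(G_i(X_i)+\pp(B_i,Z_0)\big)\,.
\end{equation}
In particular, $\|f(X_i)\|_r\leq C\|f\|_r$.
By \eqref{hyp:P}, on the relevant range, the functions $\pp(s,z)$ and $K(s,z)$ of \eqref{def:K} are bounded, and Lipschitz in $s$ uniformly in $z$.

We measure the distance between the densities by
\[
D(t)=\|\wt X(t)\|_4+\|\wt B(t)\|\,.
\]
Since $u_i\in L^\infty_tH^1$, we have $D(t)\leq Ct$.
We shall use the pointwise inequality
\begin{equation} \label{est:max}
|\varphi(x)-\varphi(y)|\leq C|x-y|\big(\mc M\nabla\varphi(x)+\mc M\nabla\varphi(y)\big)\,,
\end{equation}
where $\mc M$ is the Hardy--Littlewood maximal operator (see e.g.\ \cite{CDL}).

\begin{lemma} \label{l:weak}
Let $\phi(s,z)$ be a bounded Borel function which is Lipschitz in $s$, uniformly in $z$. Then
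$\|\phi(b_1,Z_1)-\phi(b_2,Z_2)\|_{W^{-1,4}}\leq CD$.
\end{lemma}

\begin{proof}
By \eqref{eq:lag}, $\int\phi(b_i,Z_i)\varphi\,{\rm d}x=\int B_i^{-1}\phi(B_i,Z_0)\,\varphi(X_i)\,b_0\,{\rm d}\xi$.
By \eqref{est:max}, the difference of these two integrals is at most
\[
C\|\wt B\|\,\|\varphi\|+C\|\wt X\|_4\,\|\mc M\nabla\varphi\|_{4/3}\leq CD\,\|\varphi\|_{W^{1,4/3}}\,.\qedhere
\]
\end{proof}

\subsection{Stability of the effective velocity} \label{ss:un-vel}

For each solution, let $w=\nu^{-1}\nabla\Delta^{-1}\pp$ and $v=u-w$. Then $\nu\,\div v=G-\int G$ and $\curl v=\omega$, so $\|v\|_{H^2}\leq Ch$.
By \eqref{eq:lag}, $\partial_t\pp+\div(\pp u)=(\pp-K)d$. Therefore \eqref{eq:mom} takes the form $\rho(\dot v+F)=\mc Lv$, where $\dot v+F=A$ and
\[
F=\frac1\nu\,[u_j,\partial_j\nabla\Delta^{-1}]\,\pp+\frac1{\nu^2}\nabla\Delta^{-1}\big((\pp-K)(G+\pp)\big)+\frac\kappa\veps u^\perp\,.
\]

Set $N=\|\wt v\|_{H^1}$ and $m=\|\sqrt{\rho_1}\,\wt v\|$. As $\int\rho_1=\int\rho_0>0$, we have $N\leq C(m+\|\nabla\wt v\|)$. Lemma \ref{l:weak} gives
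\begin{equation} \label{est:diff}
\|\wt\rho\|_{W^{-1,4}}+\|\wt\pp\|_{W^{-1,4}}+\|\wt w\|_4\leq CD\,,\qquad\qquad \|\wt u\|_4+\|\wt G\|\leq C(N+D)\,.
\end{equation}
We claim that
\begin{equation} \label{est:F}
\|\wt F\|\leq Ch\,(N+D)\,.
\end{equation}
The difference of the commutators is the sum of two terms.
The term built from $u_1$ and $\wt\pp$ is at most $ChD$ in $L^2$, by (F3). The term built from $\wt u$ and $\pp_2$ is at most $C\|\wt u\|_4$.
For the second part of $F$, let $\phi=\pp-K$. We have to bound $\phi_1\wt G+G_2\wt\phi+\wt{\phi\pp}$ in $H^{-1}$.
The product maps $H^1\times H^1$ into $W^{1,4/3}$, so $\|G_2\wt\phi\|_{H^{-1}}\leq C\|G_2\|_{H^1}\|\wt\phi\|_{W^{-1,4}}$.
Now \eqref{est:F} follows from Lemma \ref{l:weak} and \eqref{est:diff}.

The difference $\wt v$ solves
\[
\rho_1\big(\partial_t\wt v+u_1\cdot\nabla\wt v\big)-\mc L\wt v=-\wt\rho\,A_2-\rho_1\big(\wt u\cdot\nabla v_2+\wt F\big)\,.
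\]
For $\tau>0$ we have $\wt v\in L^2(\tau,T;H^2)$ and $\partial_t\wt v\in L^2(\tau,T;L^2)$, so we may multiply by $\wt v$.
Using once more the product estimate $H^1\times H^1\to W^{1,4/3}$, we find
\[
\frac12(m^2)'+a(\wt v)\leq CD\,\|A_2\|_{H^1}N+Ch\,(N+D)\,m\,.
\]
Hence
\begin{equation} \label{est:m}
(m^2)'+cN^2\leq Ch^2m^2+C\big(1+\|A_2\|_{H^1}^2\big)D^2\,.
\end{equation}

Let us check that $m(t)\to0$ as $t\to0$. We have $\rho_i(t)\rightharpoonup\rho_0$ and $\rho_iu_i(t)\rightharpoonup\rho_0u_0$.
The family $u_i(t)$ is relatively compact in $L^4$, and each of its limit points $u_*$ satisfies $\rho_0u_*=\rho_0u_0$.
Thus $\int\rho_1|\wt u|^2\to0$. Since $\|\wt w\|_4\leq Ct$, we get $m(t)\to0$.

Define the bounded, non-decreasing function $y(t)=\sup_{0<s\leq t}D(s)/\sqrt s$. Gr\"onwall's lemma applied to \eqref{est:m} gives
\begin{equation} \label{est:N2}
\int_0^tN^2\leq C\int_0^tk\,y^2\leq C\,y(t)\int_0^tk\,y\,.
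\end{equation}

\subsection{Uniqueness: conclusions} \label{ss:un-end}

We write $\partial_t\wt X=\wt u(X_1)+u_2(X_1)-u_2(X_2)$.
For $r\geq0$ and $\lambda>0$ one has $\psi(r)\leq r\log(e+1/\lambda)+\psi(\lambda)$. Taking $\lambda=\|\wt X\|_4$ shows that $\|\psi(|\wt X|)\|_4\leq2\psi(\|\wt X\|_4)$.
So (F5), \eqref{est:ell4} and \eqref{est:diff} give
\[
\|\partial_t\wt X\|_4\leq C(N+D)+C\ell\,\psi(D)\,.
\]
Next, we subtract the two equations for $B_i$ in \eqref{eq:lag}. By \eqref{est:max} and \eqref{est:ell4},
\[
\|\partial_t\wt B\|\leq C\big(1+\|G_1\|_\infty\big)\|\wt B\|+C\|\wt G\|+C\|\nabla G_2\|_4\|\wt X\|_4\leq CN+C\ell D\,.
\]
Since $D\leq\psi(D)$, we obtain
\[
D(t)\leq C\int_0^tN+C\int_0^t\ell\,\psi(D)\,.
\]
Now $\psi(D(s))\leq\psi(\sqrt s\,y(s))\leq C\sqrt s\,\log(e+1/s)\,\psi(y(s))$.
We divide by $\sqrt t$, take the supremum in time, and use \eqref{est:N2} and Young's inequality. This gives
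\[
y(t)\leq C\int_0^t\Big(k(s)+\ell(s)\log(e+1/s)\Big)\,\psi(y(s))\,{\rm d}s\,.
\]
The coefficient is integrable, and $\int_0^1{\rm d}r/\psi(r)=+\infty$. By Osgood's lemma, $y\equiv0$.
Hence $D\equiv0$, which means that the densities and the magnetic fields coincide. By \eqref{est:N2} we have $N\equiv0$, so $u_1=u_2$.
This proves Theorem \ref{th:unique}, and with it Theorem \ref{th:main}. \qed

\end{document}
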